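\documentclass[10pt]{article}
\usepackage{amsfonts,a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem*{defintro}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\Prep}{\mathbb{P}\overline{\rho}_{E,p}}
\newcommand{\hF}{h_{\mathcal F}}
\newcommand{\hfin}{h_{\mathrm{fin}}}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\ok}{\mathcal O_K}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
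\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\title{A short proof of surjectivity for $\Q$-curves\\ over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Le Fourn's uniform surjectivity theorem for strict $\Q$-curves over imaginary quadratic fields, with the same constants, using neither Runge's method nor component groups of jacobians. We also point out a difficulty in a published criterion on which both proofs rely, and show how to avoid it when $p$ is larger than about the square root of the discriminant.
\end{abstract}

\section*{Introduction}

By a theorem of Serre \cite{Serre}, the Galois representation on the $p$-torsion of an elliptic curve without complex multiplication over a number field is surjective for large $p$. His uniformity problem asks for a bound on $p$ which does not depend on the curve. Over $\Q$, the normaliser of a nonsplit Cartan subgroup has still not been excluded. Building on work of Ellenberg \cite{Ell} and on the strategy of Bilu and Parent \cite{BP}, Le Fourn \cite{LF} obtained such a bound for the following curves.

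\begin{defintro}
An elliptic curve $E$ over a quadratic field is a \emph{$\Q$-curve} if it is isogenous over $\Qb$ to its conjugate. The least degree of such an isogeny is the \emph{degree} $d(E)$. The $\Q$-curve is \emph{strict} if no elliptic curve over $\Q$ is isogenous to it over $\Qb$.
\end{defintro}

If $E$ has no complex multiplication and $p\nmid d(E)$, the absolute Galois group of $\Q$ acts on the lines of $E[p]$, through a representation $\Prep:G_\Q\to\PGL(E[p])$.

\begin{thmintro}[Le Fourn]
Let $E$ be a strict $\Q$-curve without complex multiplication over the imaginary quadratic field of discriminant $-D$. Then $\Prep$ is surjective for all primes $p\nmid D\,d(E)$ such that
\[
p>\max\big(50D^{1/4}\log D,\ 2\cdot10^{13}\big).
\]
\end{thmintro}

We prove its detailed form, with a separate bound for each type of subgroup (Theorem \ref{main}). No statement proved in \cite{LF} is used. We keep three deep inputs of that paper: Mazur's rank zero quotient of $J_0(p)$, the period theorem of Gaudron and R\'emond, and a criterion of Ellenberg for the nonsplit Cartan case. The steps are as follows, with $d=d(E)$.

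\textbf{(I)} \emph{The period $\tau$ of $E$ satisfies $\im\tau\le\sqrt d$} (Lemma \ref{local}). This takes three lines, because the Galois conjugate of $E$ is its complex conjugate. It replaces Runge's method and, unlike it, does not require $j(E)$ to be integral.

\textbf{(II)} \emph{If $\Prep$ is not surjective, $j(E)$ is integral} (section \ref{secMazur}). We treat the Borel and split Cartan cases together. At odd primes we compare the valuations of two $\ell$-adic integrals. At the prime $2$ we play (I) against the variation of the Faltings height under isogeny. This removes the component groups, the Hecke algebra lemma and the finite flat group schemes of \cite{LF}. The nonsplit Cartan case needs a nonzero twisted $L$-value, which Appendix \ref{appA} obtains from the ordinary Petersson formula and one Poisson summation.

\textbf{(III)} \emph{If $j(E)$ is integral and $\Prep$ is not surjective, $p$ is bounded} (section \ref{secperiod}). We apply the period theorem once, as it is stated, so there is no isogeny estimate to rework.

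One reservation must be made. The published proof of Ellenberg's criterion (Proposition \ref{criterion}) relies on a formal immersion argument which appears to us to be incomplete, see Remark \ref{warning}. Appendix \ref{appB} therefore gives a second treatment of the nonsplit Cartan case, independent of the criterion, for $p\ge10^3\sqrt D\log^2(pD)$. This covers every $p>\max(2\cdot10^{13},D)$, hence the whole Theorem above when $D\le2\cdot10^{13}$. For the other primes, our proof of the nonsplit Cartan case depends on the criterion exactly as the original proof does, and we have not been able to remove this dependence. A reader who takes the criterion as published may skip Appendix \ref{appB}.

\section*{Notations}

Throughout, $K\subset\Qb\subset\C$ is imaginary quadratic, with discriminant $-D$ and character $\chi$. A bar denotes complex conjugation, and $e(z)=e^{2\pi iz}$. We denote by

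\smallskip
\begin{tabular}{ll}
$E$ & a strict $\Q$-curve over $K$ without complex multiplication,\\
$\varphi$ & a generator of $\Hom(\Eb,E)\cong\Z$, so a cyclic isogeny of degree $d(E)$,\\
$p$ & a prime $\ge5$ not dividing $d(E)$,\\
$v$ & the valuation of $\Qb_\ell$ such that $v(\ell)=1$,\\
$\hF$ & the stable Faltings height, in Faltings' original normalisation,\\
$A_f$ & the quotient of $J_0(N)$ attached to a newform $f$ on $\Gamma_0(N)$.
\end{tabular}
\smallskip

\noindent All modular forms have weight $2$, and newforms have $a_1=1$.

\section{Setup of the problem and local tools}

\subsection{First reductions}

By definition, $\Prep(\sigma)$ sends a line $C\subset E[p]$ to $C^\sigma$ if $\sigma\in G_K$, and to $\varphi(C^\sigma)$ otherwise. An isogeny of degree prime to $p$ does not change this representation. The next lemma is the quadratic case of a theorem of Elkies \cite{Elkies}.

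\begin{lem}
The curve $E$ has an isogeny of degree prime to $p$ to a $\Q$-curve over $K$ of squarefree degree $d\ge2$.
\end{lem}

\begin{proof}
Write $d(E)=m^2d$ with $d$ squarefree. The kernel of $\varphi$ is stable under $G_K$, and $\overline\varphi=\pm\widehat\varphi$. Hence $E'=E/(\ker\widehat\varphi)[m]$ is defined over $K$ and its conjugate is $\Eb/(\ker\varphi)[m]$. Thus $\varphi$ factors as $\Eb\to\overline{E'}\to E'\to E$, with degrees $m,d,m$. If $d=1$, then $j(E')\in\Q$, contrary to strictness.
\end{proof}

\emph{From now on $d=d(E)$ is squarefree and $d\ge2$.}

\subsection{The size of a $\Q$-curve at each place}

\begin{lem}\label{local}
$(a)$ If $E(\C)\cong\C/\Lambda$ with $\Lambda=\Z+\Z\tau$, then $\im\tau\le\sqrt d$.

$(b)$ Fix $\Qb\subset\Qb_\ell$ and suppose $v(j(E))<0$. Then $K\subset\Q_\ell$, and the Tate parameters $q,q'$ of $E,\Eb$ satisfy $v(q)\ne v(q')$ and $v(q)+v(q')\ge2\sqrt d$.
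\end{lem}

\begin{proof}
$(a)$ The isogeny $\varphi:\C/\overline\Lambda\to\C/\Lambda$ is multiplication by some $\alpha\in\Lambda$, and $|\alpha|^2=d$ since the two lattices have the same covolume. As $d$ is not a square, $\alpha\notin\Z$. So $\im\tau\le|\im\alpha|\le\sqrt d$.

$(b)$ An isogeny of prime degree $r$ multiplies the valuation of the Tate parameter by $r^{\pm1}$. Hence $v(q')/v(q)=a/b$ with $ab=d$, and $a,b$ are coprime and distinct. So $v$ is not invariant under the conjugation of $K$, and $\ell$ splits. Then $v(q)$ and $v(q')$ are positive multiples of $b$ and $a$.
\end{proof}

For an elliptic curve $E'$ over a number field $k$, put
\[
\hfin(E')=\frac1{[k:\Q]}\sum_\ell\ \sum_{\iota:k\to\Qb_\ell}\max\big(0,-v(\iota j(E'))\big)\log\ell .
\]
Let $\Delta=q\prod(1-q^n)^{24}$, and let $\tau_\sigma$ be the period of $E'$ in the standard fundamental domain for $\sigma:k\to\C$. By \cite[Proposition 1.1]{Sil},
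\[
12\hF(E')=\hfin(E')-\frac1{[k:\Q]}\sum_\sigma\log\big((2\pi)^{12}|\Delta(\tau_\sigma)|(\im\tau_\sigma)^6\big).
\]
With $y=\im\tau_\sigma\ge\sqrt3/2$, the opposite of the logarithm is within $0.11$ of $2\pi y-6\log y-12\log2\pi$, so it lies between $-16$ and $2\pi y-21$. Together with Lemma \ref{local} $(a)$, this gives
\begin{equation}\label{heights}
12\hF(E')\ge\hfin(E')-16,\qquad 12\hF(E)\le\hfin(E)+2\pi\sqrt d-21 .
\end{equation}
Recall also that an isogeny of degree $n$ between abelian varieties changes $\hF$ by at most $\frac12\log n$ (see \cite[\S2.3]{GR}).

\subsection{$\ell$-adic integrals}

We use Mazur's method in its Chabauty--Coleman form (compare \cite{Baker}), where torsion points play no role. Fix $\Qb\subset\Qb_\ell$. Let $X$ be a modular curve with jacobian $J$, and $f$ a cusp form on $X$ with algebraic coefficients. For $x\in X(\Qb_\ell)$, let $I_f(x)$ be the value of the differential $f\,dq/q$ on the $\ell$-adic logarithm of $[x-\infty]\in J(\Qb_\ell)$. Extend $I_f$ linearly to divisors.

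By the Manin--Drinfeld theorem, $I_f$ vanishes at the cusps, so it is compatible with pullback by morphisms sending cusps to cusps. If $f$ is a newform on $\Gamma_0(N)$, then $I_f(Z)=0$ whenever $Z-(\deg Z)\infty$ is torsion in $A_f$.

On $X_0(p)$ or $X_1(p)$, let $x(q)$ be the point near $\infty$ given by the Tate curve of parameter $q$, where $v(q)>0$. Then
\begin{equation}\label{series}
I_f(x(q))=F(q):=\sum_{n\ge1}\frac{a_n(f)}n\,q^n .
\end{equation}
Indeed, in the usual model over $\Z$ (with level structure $\mu_p$ for $X_1(p)$), the section $\infty$ lies in the smooth locus and has formal parameter $q$. Its formal neighbourhood therefore maps to the formal group of the N\'eron model of $J$, where the logarithm is given by formal integration. This includes $\ell=p$.

If $\ell$ is odd, then $v(n)<n-1$ for $n\ge2$. So for a newform $f$,
\begin{equation}\label{leading}
v(F(q)-q)>v(q)\qquad\text{if $\ell$ is odd and }v(q)\ge1 .
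\end{equation}

\section{Integrality by Mazur's method}\label{secMazur}

\subsection{Borel and split Cartan cases}

The divisors used below are, up to an Atkin--Lehner involution, those of \cite{Momose}, \cite{Ell} and \cite{LF}.

\begin{prop}\label{borelsplit}
If $p>100$ and $\Prep$ stabilises a set $\Scal$ of one or two lines, then $j(E)\in\ok$.
\end{prop}

\begin{proof}
By Mazur \cite{Mazur}, the Eisenstein quotient of $J_0(p)$ is nonzero and has rank zero. So there is a newform $f$ on $\Gamma_0(p)$ with $A_f(\Q)$ finite. The divisor $Z=\sum_{C\in\Scal}(E,C)$ on $X_0(p)$ is defined over $K$. Hence, for every embedding $\Qb\subset\Qb_\ell$,
\begin{equation}\label{relation}
I_f(Z)+I_f(\overline Z)=0 .
\end{equation}

Suppose $v(j(E))<0$, and let $q,q'\in\ell\Z_\ell$ be as in Lemma \ref{local} $(b)$. Up to a quadratic twist, $E$ is the Tate curve of parameter $q$ over $\Q_\ell$. The lines of $E[p]$ are $\mu_p$, which gives the point $x(q)$, and the $\langle t\rangle$ with $t^p=q$, which give the points $w_p\,x(t)$. If $\langle t\rangle\in\Scal$, then $t$ has degree at most $2$ over $\Q_\ell$, so $v(t)\in\frac12\Z\cap\frac1p\Z=\Z$. As $f|w_p=\pm f$, there are four possibilities, where $\zeta$ is a primitive $p$-th root of unity:
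\[
\begin{array}{c|cccc}
\Scal&\{\mu_p\}&\{\langle t\rangle\}&\{\mu_p,\langle t\rangle\}&\{\langle t\rangle,\langle\zeta t\rangle\}\\ \hline
I_f(Z)&F(q)&\pm F(t)&F(q)\pm F(t)&\pm(F(t)+F(\zeta t))
\end{array}
\]
The isogeny $\varphi$ sends $\overline\Scal$ to $\Scal$ and $\mu_p$ to $\mu_p$, so $E$ and $\Eb$ belong to the same column.

\emph{Odd $\ell$.} By \eqref{leading}, and since $1+\zeta$ is a unit, $I_f(Z)$ has valuation $v(q)$ in the first column and $v(q)/p$ in the others. The same holds for $I_f(\overline Z)$ with $q'$. As $v(q)\ne v(q')$, this contradicts \eqref{relation}.

\emph{The prime $2$.} We may now assume that $j(E)$ is integral outside $2$ and not at $2$. Then $\hfin(E)\ge\sqrt d\log2$ by Lemma \ref{local} $(b)$. We look for a $p$-isogenous curve $E'$ with $\hfin(E')\ge\frac p2\hfin(E)$.

If $\Scal=\{C\}$, then $E/C$ is again a strict $\Q$-curve of degree $d$ over $K$, and $\hfin(E/C)=p^{\pm1}\hfin(E)$. We take $E'=E/C$, and exchange $E$ and $E'$ if necessary.

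If $\Scal=\{A,B\}$, the last column cannot occur, because $\zeta$ is not in a quadratic extension of $\Q_2$. So for every embedding in $\Qb_2$, exactly one of $A,B$ is $\mu_p$. Hence $\hfin(E/A)+\hfin(E/B)=(p+1/p)\hfin(E)$, and one of these two quotients will do.

In both cases, \eqref{heights} and $\hF(E')\le\hF(E)+\frac12\log p$ give
\[
\Big(\frac p2-1\Big)\sqrt d\,\log2\le\hfin(E')-\hfin(E)\le6\log p+2\pi\sqrt d ,
\]
which is false for $p>100$ and $d\ge2$.
\end{proof}

\subsection{Nonsplit Cartan case}

We quote the following criterion in the form in which it is quoted in \cite{LF}. On its status, see the introduction and Remark \ref{warning}.

\begin{prop}[\cite{Ell}, proof of Proposition 3.6]\label{criterion}
Let $p\ge7$ be prime to $dD$. Suppose that some newform $f$ on $\Gamma_0(p^2)$, fixed by the Atkin--Lehner involution, has $L(f\otimes\chi,1)\ne0$. If the image of $\Prep$ normalises a nonsplit Cartan subgroup, then $j(E)\in\ok$.
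\end{prop}

The required newform is found in Appendix \ref{appA}.

\begin{prop}\label{nonvanishing}
Such a newform exists if $p\nmid D$ and $p\ge\max(10^7,50D^{1/4}\log D)$.
\end{prop}

\section{The period theorem and end of the proof}\label{secperiod}

Here is the case of dimension $2$ of the period theorem.

\begin{thm}[\cite{GR}, Th\'eor\`eme 1.2]\label{period}
Let $(A,L)$ be a polarised abelian surface over a number field $k$, of degree $\deg_LA=(L\cdot L)$. For $\sigma:k\to\C$, let $\delta_\sigma\le\infty$ be the least norm, for the Riemann form of $L$, of a period of $A_\sigma$ which is not a period of a proper abelian subvariety. Then
\[
\frac1{[k:\Q]}\sum_\sigma\frac{\sqrt{\deg_LA}}{\delta_\sigma^2}\le51200\,\max\big(1,\hF(A),\log\deg_LA\big).
\]
\end{thm}

We apply it to a quotient of $E^2$, as in \cite{MW} and \cite{LF}, with an unbalanced polarisation as in \cite{GR}. We describe the period lattice as a ring, so that the period we need is simply its unit element.

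\begin{prop}\label{bound}
Suppose $j(E)\in\ok$. Put $P=\sqrt p$ if the image of $\Prep$ lies in a Borel subgroup, or $P=p$ if it normalises a Cartan subgroup. In either case $P<4.4\cdot10^6$.
\end{prop}

\begin{proof}
There is a field $k\subset\C$, of degree at most $2$ over $K$, such that $G_k$ acts on $E[p]$ through a Borel, respectively Cartan, subgroup. This subgroup spans a subalgebra of index $P^2$ in $\End(E[p])$. Write $E(\C)=\C/\Lambda$, with $\Lambda=\Z+\Z\tau$ and $\tau$ in the standard fundamental domain. Let $\Rcal\subset\End_\Z(\Lambda)$ be the ring of elements which preserve $\ker\widehat\varphi\subset E[d]$ and act on $E[p]$ through this subalgebra. It contains $dp\End_\Z(\Lambda)$ and has index $n=dP^2$.

Identify $\End_\Z(\Lambda)$ with $\Lambda^2\subset\C^2$ by $u\mapsto(u(1),u(\tau))$, and put $A=\C^2/\Rcal$. The group $G_k$ acts on $E[dp]^2\cong\End_\Z(\Lambda)/dp$ through left multiplications by elements of $\Rcal$, so it preserves the image of $\Rcal$. The quotient of $E^2$ by this subgroup is $A$. Hence $A$ and the natural isogeny $A\to E^2$, of degree $n$, are defined over $k$. By \eqref{heights},
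\[
\hF(A)\le2\hF(E)+\tfrac12\log n\le\tfrac\pi3\sqrt d+\tfrac12\log n .
\]

The unit element of $\Rcal$ is the period $\omega=(1,\tau)$. Since $\End(E)=\Z$, the tangent lines of the elliptic curves in $A$ are defined over $\Q$ in $\C^2$, so none of them contains $\omega$.

Put $y=\im\tau$ and $m=\lceil y^2\rceil$. Then $y^2\le m\le2y^2$, and $m\le d$ by Lemma \ref{local} $(a)$. Let $L$ be the pullback to $A$ of $L_0^{\otimes m}\boxtimes L_0$, where $L_0$ is the principal polarisation of $E$. Then $\deg_LA=2mn$ and
\[
\frac{\|\omega\|^2}{\sqrt m}=\frac{m+|\tau|^2}{y\sqrt m}\le\frac{\sqrt m}y+\frac y{\sqrt m}+\frac1{4y}\le2.42 .
\]
In Theorem \ref{period}, keep only the given embedding of $k$ and its complex conjugate, which have the same $\delta_\sigma$. As $[k:\Q]\le4$, we obtain
\[
\frac{\sqrt{2n}}{4.84}\le51200\max\Big(\frac\pi3\sqrt d+\frac12\log n,\ \log(2dn)\Big).
\]
Both $\frac\pi3\sqrt d+\frac12\log d$ and $\log(2d^2)$ are at most $2\sqrt d$, so the maximum is at most $2\sqrt d+2\log P$. Dividing by $\sqrt d\ge\sqrt2$ gives $P\le1.8\cdot10^5(2+\sqrt2\log P)$, which fails for $P\ge4.4\cdot10^6$.
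\end{proof}

We now reach the detailed form of the theorem of \cite{LF}.

\begin{thm}\label{main}
Let $E$ be a strict $\Q$-curve over $K$ without complex multiplication, and $p\nmid d(E)$ a prime. The image of $\Prep$ is not contained in

$\bullet$ a Borel subgroup, if $p\ge2\cdot10^{13}$;

$\bullet$ the normaliser of a split Cartan subgroup, if $p\ge10^7$;

$\bullet$ the normaliser of a nonsplit Cartan subgroup, if $p\nmid D$ and $p\ge\max(10^7,50D^{1/4}\log D)$;

$\bullet$ a subgroup isomorphic to $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$, if $p\ge67$.

\noindent If $p$ satisfies all these conditions, $\Prep$ is surjective.
\end{thm}

\begin{proof}
In the first three cases, an inclusion would give $j(E)\in\ok$ by Propositions \ref{borelsplit}, \ref{criterion} and \ref{nonvanishing}. This contradicts Proposition \ref{bound}, since $(4.4\cdot10^6)^2<2\cdot10^{13}$.

For the fourth we use a local result of Serre (see \cite[Introduction]{Mazur}). If an elliptic curve is semistable over a finite extension of $\Q_p$ with ramification index $e<(p-1)/2$, the projective image of inertia modulo $p$ has an element of order at least $(p-1)/e$. For $E$ we can take $e\le12$, so this order exceeds $5$.

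If all four cases are excluded, the image contains $\PSL(E[p])$ by Dickson's classification \cite[\S2]{Serre}. As $p\nmid D$, the determinant of the action of $G_K$ on $E[p]$ is onto $\Fp^*$. So the image is $\PGL(E[p])$.
\end{proof}

\appendix

\section{Appendix: a first moment of twisted $L$-values}\label{appA}

We prove Proposition \ref{nonvanishing} by a first moment, following \cite{Duke} and \cite{Ell}. As in \cite{LF}, the exponent $1/4$ comes from a Gauss sum. Assume $p\ge10^7$ and $p\nmid D$, and put $R=pD$ and $y=R^{-2}$. For $N\in\{p,p^2\}$, define
\[
M_N=\sum_g\lambda_g\,L(g\otimes\chi,1),\qquad\lambda_g=\frac{\overline{a_1(g)}}{4\pi\|g\|_N^2},
\]
where $\|g\|_N^2$ is the integral of $|g|^2$ over a fundamental domain of $\Gamma_0(N)$, and $g$ runs through the following orthogonal basis of $S_2(\Gamma_0(N))$.

For $N=p$, take the newforms $h$. They have $a_p=\pm1$. With $h_p(z)=p\,h(pz)$, we have $\|h\|^2_{p^2}=\|h_p\|_{p^2}^2=p\|h\|_p^2$ and $\langle h,h_p\rangle_{p^2}=\langle U_ph,h\rangle_p=a_p\|h\|_p^2$. Hence $h^*=h-a_ph_p/p$ is orthogonal to $h_p$, and
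\begin{equation}\label{oldnorm}
\|h^*\|_{p^2}^2=(p-1/p)\,\|h\|_p^2 .
\end{equation}
For $N=p^2$, take the newforms of level $p^2$, the $h^*$ and the $h_p$. All the weights $\lambda_g$ are nonnegative, and $\lambda_{h_p}=0$.

\begin{lem}\label{moment}
For $N\in\{p,p^2\}$, we have $|M_N-1|\le0.01+528\sqrt D\,(\log R)^2/N$.
\end{lem}

\begin{proof}
Petersson's formula \cite[Proposition 14.5]{IK} reads
\[
\sum_g\lambda_ga_n(g)=\delta_{1n}-2\pi\sqrt n\sum_{c>0,\ N|c}\frac{S(n;c)}cJ_1\Big(\frac{4\pi\sqrt n}c\Big),\qquad S(n;c)=\sum_{bb'\equiv1\,(c)}e\Big(\frac{b'+nb}c\Big).
\]
We use $|J_1(x)|\le|x|/2$ and Weil's bound $|S(n;c)|\le\sigma_0(c)\sqrt c$, where $\sigma_0$ counts divisors. The case $n=1$ gives $\sum\lambda_g\le2$.

\emph{Step 1: truncation.} Consider a newform $\sum a_nq^n$ on $\Gamma_0(N')$, with central value $L$, and let $0<u\le1/N'$. The functional equation and the bound $|a_n|\le\sigma_0(n)\sqrt n\le2n$ give
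\[
\Big|L-\sum_n\frac{a_n}ne^{-2\pi nu}\Big|=\Big|\sum_n\frac{a_n}ne^{-2\pi n/(N'u)}\Big|\le\frac2{e^{2\pi}-1}<0.0038 .
\]
Apply this to $g\otimes\chi$ with $u=y$ if $g$ is a newform, and to $h\otimes\chi$ with $u=y$ and $u=py$ if $g=h^*$. In both cases $L(g\otimes\chi,1)$ is within $0.004$ of $\sum_na_n(g)\chi(n)n^{-1}e^{-2\pi ny}$. So $M_N$ is within $0.008$ of
\[
e^{-2\pi y}-\sum_{N|c}T_c,\qquad\text{where}\quad T_c=\frac{2\pi}c\sum_{n\ge1}\frac{\chi(n)S(n;c)}{\sqrt n}J_1\Big(\frac{4\pi\sqrt n}c\Big)e^{-2\pi ny}.
\]

\emph{Step 2: large $c$.} Bounding each term gives $|T_c|\le2\pi R^2\sigma_0(c)c^{-3/2}$, which also justifies the exchange of sums. Partial summation gives $\sum_{c>C}\sigma_0(c)c^{-3/2}\le(3\log C+9)/\sqrt C$. Therefore
\[
\sum_{c>R^6}|T_c|\le2\pi(18\log R+9)/R<10^{-4}.
\]

\emph{Step 3: Poisson summation.} For $\im z>0$, put
\[
B_c(z)=\sum_{n\ge1}\frac{2\pi}{c\sqrt n}J_1\Big(\frac{4\pi\sqrt n}c\Big)e(nz).
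\]
Integrating the power series of $J_1$ term by term gives
\[
\int_0^\infty\frac{2\pi}{c\sqrt t}J_1\Big(\frac{4\pi\sqrt t}c\Big)e\big(t(z+m)\big)\,dt=1-e^{u_m},\qquad u_m=\frac{-2\pi i}{c^2(z+m)} .
\]
The integrand has bounded variation and tends to $4\pi^2/c^2$ at $0$. So Poisson's formula gives $B_c(z)+2\pi^2/c^2=\sum_{m\in\Z}(1-e^{u_m})$, summed symmetrically. Since $u_m$ has negative real part, $|1-e^{u_m}|\le|u_m|$ and $|1-e^{u_m}+u_m|\le|u_m|^2/2$. For $|z|\le0.51$ and $c\ge10^7$, it follows that
\begin{equation}\label{poisson}
|B_c(z)-(1-e^{u_0})|\le\frac{2\pi^2}{c^2}+\sum_{m\ge1}|u_m+u_{-m}|+\frac12\sum_{m\ne0}|u_m|^2\le\frac{2\pi}{c^2}(\pi+2.1+0.1).
\end{equation}
In particular $|B_c(z)|\le2\pi c^{-2}(|z|^{-1}+6)$.

\emph{Step 4: small $c$.} Let $c\le R^6$. Write $\chi$ in terms of additive characters and its Gauss sum $G(\chi)$, and open the Kloosterman sum:
\begin{equation}\label{opened}
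T_c=\frac1{G(\chi)}\sum_{a\bmod D}\ \sum_{bb'\equiv1\,(c)}\chi(a)\,e\Big(\frac{b'}c\Big)B_c\Big(\frac aD+\frac bc+iy\Big).
\end{equation}
Let $H=\operatorname{lcm}(c,D)$. Modulo $1$ we have $a/D+b/c=k/H$ with $-H/2<k\le H/2$, and each $k$ comes from at most $cD/H$ pairs $(a,b)$. The value $k=0$ does not occur, since $p$ divides $c$ but not $D$. By Step 3,
\[
|T_c|\le\frac1{\sqrt D}\cdot\frac{cD}H\cdot\frac{2\pi}{c^2}\sum_{k\ne0}\Big(\frac H{|k|}+6\Big)\le\frac{4\pi\sqrt D}c(\log H+4)\le\frac{28\pi\sqrt D\log R}c ,
\]
because $H\le R^6D$ and $\log p\ge4$. The sum of $1/c$ over the multiples $c\le R^6$ of $N$ is at most $6(\log R)/N$, and $168\pi<528$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonvanishing}]
If a newform $g$ of level $N$ has $g|w_N=\varepsilon g$, the root number of $g\otimes\chi$ is $\varepsilon\chi(N)$. In level $p^2$, the condition $L(g\otimes\chi,1)\ne0$ therefore forces $\varepsilon=1$. So it suffices to show that the contribution $M^{\rm new}$ of the newforms to $M_{p^2}$ is nonzero.

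In level $p$ we have $\varepsilon=-a_p$, so $L(h\otimes\chi,1)=0$ unless $a_p\chi(p)=-1$. Hence
\[
L(h^*\otimes\chi,1)=\big(1-a_p\chi(p)/p\big)L(h\otimes\chi,1)=(1+1/p)L(h\otimes\chi,1).
\]
With \eqref{oldnorm}, this gives $M^{\rm new}=M_{p^2}-M_p/(p-1)$, as in \cite{Ell} and \cite{LF17}.

Next, $D^{1/4}\log R\le0.03\,p$. If $D\ge p^2$, this follows from $\log R\le\frac32\log D$ and the hypothesis. Otherwise the left side is at most $3\sqrt p\log p$, and $p\ge10^7$. Lemma \ref{moment} now gives
\[
|M^{\rm new}-1|\le0.011+1057\sqrt D\,(\log R)^2/p^2\le0.011+1057\cdot0.03^2<1 .\qedhere
\]
\end{proof}

\section{Appendix: the nonsplit Cartan case without the quoted criterion}\label{appB}

Put $\zeta=e(1/p)$.

\begin{rem}\label{warning}
Proposition \ref{criterion} is derived from the formal immersion argument of \cite[\S8]{DM} (see also \cite[\S3]{Lemos}), which uses the formula $a_1(T_ng)=a_n(g)$. On a nonsplit Cartan curve, this formula involves two conjugate cusps \cite[\S4]{LFL}, and a coefficient can vanish modulo a given prime at only one of them.

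For example, let $p=17$ and let $h$ be the newform on $\Gamma_0(17)$. The curve $X_{\rm ns}^+(17)$ has an elliptic quotient attached to the twist of $h$ by $(\frac{\cdot}{17})$. By \cite[\S4]{MS}, its differential has a multiple, integral outside $17$, whose $n$-th coefficient for $17\nmid n$ is
\[
a_n(h)\sum_{r\bmod17}\Big(\frac{r^2-3}{17}\Big)\zeta^{nr}=2a_n(h)(c_n+c_{2n}+c_{4n}+c_{6n}),\qquad c_j=\zeta^j+\zeta^{-j}.
\]
Modulo one of the primes above $67$, we have $(c_1,\dots,c_8)\equiv(14,60,22,47,33,13,15,63)$. The first coefficient then vanishes and the second does not, as $a_2(h)=-1$. So the map to this quotient is not a formal immersion there. This does not contradict the statement of Proposition \ref{criterion}, but it shows that a single newform need not provide a formal immersion.
\end{rem}

We get around this by using one newform for each even character modulo $p$. The next two propositions replace Propositions \ref{criterion} and \ref{nonvanishing} in the proof of Theorem \ref{main} when $p\ge10^3\sqrt D\log^2(pD)$. If $\eta\ne1$ is a character modulo $p$ and $h$ is a newform of level $p$ and character $\overline\eta^2$, recall that $h\otimes\eta$ is a newform on $\Gamma_0(p^2)$, and that $h|w_p$ has algebraic coefficients which are integral outside $p$ \cite{AL}.

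\begin{prop}
Let $p\ge7$ be prime to $dD$. Suppose that for every even character $\eta\ne1$ modulo $p$, some newform $h$ of level $p$ and character $\overline\eta^2$ has $L(h\otimes\eta\chi,1)\ne0$. If the image of $\Prep$ normalises a nonsplit Cartan subgroup, then $j(E)\in\ok$.
\end{prop}

\begin{proof}
Write the Cartan subgroup as $\Fp[\alpha]^*$, with $\alpha\in\End(E[p])$ of trace zero. Its normaliser $\Ncal$ conjugates $\alpha$ to $\pm\alpha$. Suppose $j(E)\notin\ok$. By Lemma \ref{local} $(b)$, we can choose $\Qb\subset\Qb_\ell$ such that $K\subset\Q_\ell$ and $0<v(q)<v(q')$.

The group $G_{\Q_\ell}$ fixes the line $\mu_p$ and acts through $\Ncal$, whose order is prime to $p$. So it fixes a second line, and $q=t^p$ with $t\in\ell\Z_\ell$. The same holds for $q'$. An element of $\Ncal$ fixing a line has scalar square, so the cyclotomic character modulo $p$ has order at most $2$ on $G_{\Q_\ell}$. Thus $\ell\equiv\pm1\bmod p$, and $\ell>p$.

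\emph{A global relation.} Fix $\eta$ and $h$ as in the statement, and put $f=h\otimes\eta$. Write the Weil pairing as $\zeta^{\langle\cdot,\cdot\rangle}$, with $\langle1/p,\tau/p\rangle=1$ on $\C/(\Z+\Z\tau)$. For nonzero $x\in E[p]$, choose $x'$ with $\langle x',x\rangle=1$, and let $\Phi(x)$ be the value of $I_h$ at the point $(E/\langle x\rangle,x')$ of $X_1(p)$. Then $\Phi(ax)=\eta^2(a)\Phi(x)$ for $a\in\Fp^*$.

Let $V$ be the space of functions $u:E[p]\setminus\{0\}\to\Qb$ such that $u(ax)=\overline\eta^2(a)u(x)$. For $u\in V$ put $\Psi_E(u)=\sum u(x)\Phi(x)$, with one $x$ on each line. Every $\beta\in\End(E[p])$ defines an element $u_\beta(x)=\overline\eta(\langle\beta x,x\rangle)$ of $V$.

Let $\beta$ be a projector of rank one, with image $\langle e_1\rangle$ and kernel $\langle e_2\rangle$, where $\langle e_1,e_2\rangle=1$. Let $z_\beta\in X_0(p^2)$ be the point given by $E/\langle e_2\rangle\to E\to E/\langle e_1\rangle$. Then
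\begin{equation}\label{twist}
\Psi_E(u_\beta)=\sum_{r\in\Fp}\overline\eta(r)\,\Phi(e_2+re_1)=G(\overline\eta)\,I_f(z_\beta).
\end{equation}
The second equality is obtained by integrating on $X(p)$ the identity $\sum_r\overline\eta(r)h((\tau+r)/p)=G(\overline\eta)f(\tau/p)$.

Let $\GL(E[p])$ act on $V$ by $(gu)(x)=\overline\eta(\det g)u(g^{-1}x)$, so that $gu_\beta=u_{g\beta g^{-1}}$. This is a principal series representation (compare \cite[\S4]{MS}). It is irreducible if $\eta^2\ne1$. If $\eta^2=1$, the functions of sum zero form an irreducible subspace, which contains $u_\alpha$ and the $u_\beta$ for $\beta$ a projector of rank one. In both cases $u_\alpha=\sum c_\beta u_\beta$, summed over these projectors. As $\eta$ is even, $\Ncal$ fixes $u_\alpha$, so after averaging we may assume that $c_\beta$ is constant on the orbits of $\Ncal$.

The sum $Z$ of the $z_\beta$ over one orbit is defined over $K$. As $L(f\otimes\chi,1)\ne0$, the twist of $A_f$ by $\chi$ has rank zero over $\Q$ (\cite{KL}, or \cite[Corollary 14.3]{Kato}). So $Z-\overline Z$ is torsion in $A_f$, and $I_f(Z)=I_f(\overline Z)$. Complex conjugation $E[p]\to\Eb[p]$ only changes the sign of $\langle\cdot,\cdot\rangle$, so $u_{\overline\alpha}=\sum c_\beta u_{\overline\beta}$ on $\Eb[p]$. By \eqref{twist},
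\begin{equation}\label{global}
\Psi_E(u_\alpha)=\Psi_{\Eb}(u_{\overline\alpha}).
\end{equation}

\emph{The leading term.} On the Tate curve take $e_1=\zeta$ and $e_2=t$. Then $\Phi(e_2+re_1)=I_h(x(\zeta^rt))$, while $\Phi(e_1)=I_{h|w_p}(x(q))$ has valuation at least $v(q)$. Put $Q(r)=\langle\alpha(e_2+re_1),e_2+re_1\rangle$. Since $\alpha$ has no eigenvector, $Q(r)=a(r-r_0)^2+b$ has degree $2$ and no root in $\Fp$. By \eqref{series} and \eqref{leading}, modulo the maximal ideal,
\[
t^{-1}\Psi_E(u_\alpha)\equiv W_\eta:=\sum_{r\in\Fp}\overline\eta(Q(r))\,\zeta^r .
\]
In the same way, the right side of \eqref{global} has valuation at least $v(q')/p>v(t)$. So $W_\eta\equiv0$ for all even $\eta\ne1$, and also $W_1=\sum\zeta^r=0$. As $\ell>p$, orthogonality of characters gives $\sum_{Q(r)=\pm b}\zeta^r\equiv0$. But this sum is $\zeta^{r_0}$ or $\zeta^{r_0}(1+\zeta^s+\zeta^{-s})$ with $s\in\Fp^*$, which is a unit. This is a contradiction.
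\end{proof}

\begin{prop}
Such newforms exist if $p\nmid D$ and $p\ge\max(10^7,10^3\sqrt D\log^2(pD))$.
\end{prop}

\begin{proof}
The character $\psi=\eta\chi$ is odd and primitive modulo $R=pD$. Put $M=\sum_h\lambda_hL(h\otimes\psi,1)$, over the newforms of level $p$ and character $\overline\eta^2$. We follow the proof of Lemma \ref{moment}, with $N=p$ and $\psi$ in place of $\chi$.

Each term of $S(n;c)$ acquires a factor $\eta^2(b)$, and now $|S(n;c)|\le\sigma_0(c)\sqrt{pc}$ by \cite[Theorem 9.2]{KnL}. We still have $\sum\lambda_h\le2$, and $h\otimes\psi$ is a newform on $\Gamma_0(R^2)$. So Steps 1 and 3 are unchanged. The bound of Step 2 is multiplied by $\sqrt p$ and stays below $0.4$. Formula \eqref{opened} becomes
\[
T_c=\frac1{G(\overline\psi)}\sum_{a\bmod R}\ \sum_{bb'\equiv1\,(c)}\overline\psi(a)\,\eta^2(b)\,e\Big(\frac{b'}c\Big)B_c\Big(\frac aR+\frac bc+iy\Big).
\]
Group the terms according to $a/R+b/c=k/H$, where $H=\operatorname{lcm}(c,R)\le cD$.

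The value $k=0$ contributes only for $c=R$ and $a=-b$. Since $\overline\psi(-b)\eta^2(b)=-\overline\psi(b')$, it contributes $-B_R(iy)$ to $T_R$. By \eqref{poisson}, $B_R(iy)$ is within $0.002$ of $1$.

For the terms with $k\ne0$ and $c\le R^6$, Step 4 gives the bound $28\pi\sqrt R\,(\log R)/c$. When $p^2\nmid c$, it improves by a factor $2/\sqrt p$. Indeed, by the Chinese remainder theorem, the sum over the pairs $(a,b)$ with given $k$ is the product of a sum of at most $cR/(pH)$ terms of modulus at most $1$ by a sum of the form
\[
\sum_{b\in\Fp^*}\overline\eta(\kappa-b)\,\eta^2(b)\,\zeta^{\nu/b}=\sum_{w\in\Fp}\overline\eta\big(w(\kappa w-1)\big)\zeta^{\nu w},\qquad\kappa\in\Fp,\ \nu\in\Fp^* .
\]
The latter has modulus at most $2\sqrt p$ by Weil's bound \cite[Chapter II, Theorem 2G]{Schmidt}. Summing over $c$, we find
\[
|M-2|\le0.42+528(\log R)^2\Big(\frac{2\sqrt D}p+\frac{\sqrt R}{p^2}\Big)\le0.42+1.06<2 .\qedhere
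\]
\end{proof}

\end{document}
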